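# The Hausmann–Weinberger Invariant of a Free Product

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Suppose $G$ is a finitely presented group. Its *Hausmann–Weinberger invariant* $q(G)$ is the least Euler characteristic of a closed, connected, oriented 4-manifold with fundamental group $G$ [HW]. Forming connected sums shows that

$$q(G*H)\le q(G)+q(H)-2. \tag{1}$$

Is the connected sum of two optimal manifolds always optimal, so that (1) is an equality? If not, does equality at least hold for torsion-free groups, or up to a bounded error? To our knowledge the additivity question goes back to Kirk and Livingston [KL1], [KL2] and has remained open.

These questions are tied to the four-dimensional form of Kneser's conjecture, which asks whether a free splitting of $\pi_1(M)$ comes from a connected sum decomposition of $M$. For oriented $M$ this is true after adding enough copies of $S^2\times S^2$, by work of Hillman [Hi] and of Kreck, Lück and Teichner [KLT2]. Without stabilization it is false, even up to homotopy, for the groups $(\mathbb Z_p\times \mathbb Z_p)*(\mathbb Z_{p'}\times\mathbb Z_{p'})$ with $p\neq p'$ prime [KLT1]. Those examples rest on an observation of Hog, Lustig and Metzler [HLM]: two relators of coprime finite orders can be replaced by one. They depend on torsion in the groups, and they do not make (1) strict.

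We show that (1) can be strict for torsion-free groups, by an arbitrarily large amount. In our examples both sides are computed exactly. The lower bounds hold for topological manifolds and are attained by smooth spin manifolds, so it does not matter which category is used to define $q$.

Here are the groups. Let $L$ be a finite connected flag complex. The right-angled Artin group $A_L$ has a generator for each vertex of $L$, with relations saying that adjacent vertices commute.

**Definition 1.1.** For $k\ge1$, let $G_k(L)$ be the kernel of the homomorphism $A_L\to\mathbb Z_k$ that sends every vertex to $1$. Let $d(L)$ be the number of edges of $L$ minus the number of vertices.

These groups are torsion-free and have finite classifying spaces. Our main theorem (Theorem 3.1) bounds $q$ from above and below on their free products. Among its consequences are the following.

**Corollary 3.3.** *Let $L$ and $L'$ be finite connected 2-dimensional flag complexes whose fundamental groups are nontrivial finite cyclic groups of coprime orders. Put $G=G_k(L)$ and $H=G_k(L')$. Then*
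$$q(G*H)=q(G)+q(H)-2k .$$

Thus additivity already fails for subgroups of index two in right-angled Artin groups.

**Corollary 3.5.** *For every $k\geq 1$ there are torsion-free groups $G$ and $H$, with finite 3-dimensional classifying spaces, such that*
$$q(G)=q(H)=q(G*H)=2k.$$

**Theorem 5.2.** *For every $k\ge2$ there is a closed smooth spin 4-manifold $M$ whose fundamental group is a nontrivial free product of torsion-free groups, with the following properties.*

1. *If $r<k-1$, then $M\,\#\,r(S^2\times S^2)$ is not homotopy equivalent to a connected sum of two non-simply-connected closed topological manifolds.*
2. *If $r=k-1$, it is diffeomorphic to a connected sum of two non-simply-connected smooth manifolds.*

So Kneser's conjecture fails up to homotopy for smooth 4-manifolds with torsion-free fundamental group, and the number of stabilizations needed to repair it is unbounded.

The device of [HLM] does not require torsion in the group being presented. It only requires a relator that has finite order modulo the *other* relators. We find a presentation of $G_k(L)$ of optimal size in which $k-1$ relators have this property.

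Our starting point is the Dicks–Leary presentation [DL] of the Bestvina–Brady groups [BB]. Presentations of $G_k(L)$ with boundedly many generators and linearly many relators were studied by Bridson and Tweedale [BT] in connection with the relation gap problem. The homology calculation is of a familiar kind (see Leary and Saadetoğlu [LS]). Its dependence on the coefficient field was exploited by Avramidi, Okun and Schreve [AOS].

The sections are:

§1. Introduction

§2. Preliminaries

§3. Minimal Euler Characteristics of Free Products

§4. Proof of Theorem 3.1

§5. Connected Sum Decompositions of 4-Manifolds

## §2. Preliminaries

We first record two standard estimates for $q$ (compare [HW], [Ko], [KL1]). For a field $\mathbb F$, write $b_i(G;\mathbb F)=\dim H_i(G;\mathbb F)$.

**Proposition 2.1.** *Suppose $H^4(G;\mathbb F)=0$. If $M$ is a closed oriented topological 4-manifold with fundamental group $G$, then*
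$$\chi(M)\ge 2-2b_1(G;\mathbb F)+2b_2(G;\mathbb F).$$

**Proof of 2.1.** The classifying map $M\to K(G,1)$ is 2-connected. It therefore induces an isomorphism on $H^1$ and an injection on $H^2$. Since $H^4(G;\mathbb F)=0$, the image of $H^2(G;\mathbb F)$ is totally isotropic for the nonsingular cup product form on $H^2(M;\mathbb F)$. Hence $b_2(M;\mathbb F)\ge 2b_2(G;\mathbb F)$. By duality, $b_3(M;\mathbb F)=b_1(M;\mathbb F)=b_1(G;\mathbb F)$. ∎

**Proposition 2.2.** *If $G$ has a presentation with $g$ generators and $r$ relators, then $G$ is the fundamental group of a closed smooth spin 4-manifold of Euler characteristic $2-2g+2r$.*

**Proof of 2.2.** Fix a spin structure on $\#^g(S^1\times S^3)$, which has Euler characteristic $2-2g$. Represent the relators by disjoint embedded circles. Do surgery on each circle, using the framing for which the spin structure extends. Each surgery imposes one relator and raises $\chi$ by $2$. ∎

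We use two known facts about $A_L$. The first concerns the Salvetti complex $S_L$, which is a finite $K(A_L,1)$ [CD]. It is a union of coordinate tori. It has one $(j+1)$-cell for each $j$-simplex of $L$, including the empty simplex, so its dimension is $\dim L+1$. With suitable orientations, the boundary map in its universal cover is

$$\partial[u_0,\dots,u_j]=\sum_{i=0}^j(-1)^i(u_i-1)\,[u_0,\dots,\widehat{u_i},\dots,u_j]. \tag{2}$$

The second fact concerns the kernel $B_L$ of the homomorphism $A_L\to\mathbb Z$ that sends every vertex to $1$. Let $\Phi_L$ be the group generated by the directed edges of $L$, where reversing an edge gives its inverse. It is free, with one generator for each unoriented edge. For an edge path $c=(e_1,\dots,e_s)$ and an integer $j$, put
$$c^{[j]}=e_1^{\,j}e_2^{\,j}\cdots e_s^{\,j}\in\Phi_L .$$

**Theorem 2.3 (Dicks–Leary [DL]).** *Let $L$ be a finite connected flag complex. Sending the directed edge from $u$ to $u'$ to $uu'^{-1}$ defines an epimorphism $\Phi_L\to B_L$. Its kernel is normally generated by the elements $c^{[j]}$, where $c$ is a closed edge path and $j\in\mathbb Z$.*

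The endpoints of an edge commute in $A_L$. So if $c$ is any edge path from $u$ to $u'$, then $c^{[j]}$ maps to $u^ju'^{-j}$.

## §3. Minimal Euler Characteristics of Free Products

In this section we state the main theorem and draw its consequences. The proof is given in §4.

For a finitely generated group $\Pi$, let $w(\Pi)$ be its *weight*, the least number of elements that normally generate it. Let $\rho(\Pi)$ be the least number of generators of its abelianization. Clearly $\rho(\Pi)\le w(\Pi)$.

**Theorem 3.1.** *Let $L_1,\dots,L_n$ be finite connected flag complexes of dimension at most $2$, and let $k\ge1$. Put*
$$\Gamma=G_k(L_1)*\cdots*G_k(L_n),\qquad \Pi=\pi_1(L_1)*\cdots*\pi_1(L_n),\qquad d=\sum_i d(L_i).$$
*Then the following hold.*

A) *There is a prime $p$ such that $b_2(\Gamma;\mathbb F_p)-b_1(\Gamma;\mathbb F_p)=d+(k-1)\rho(\Pi)$.*

B) *$\Gamma$ has a finite presentation in which the number of relators minus the number of generators is $d+(k-1)w(\Pi)$.*

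C) $2+2d+2(k-1)\rho(\Pi)\ \le\ q(\Gamma)\ \le\ 2+2d+2(k-1)w(\Pi)$.

The theorem determines $q(\Gamma)$ whenever $\rho(\Pi)=w(\Pi)$. It also determines $q(\Gamma)$ when $k=1$, and shows that (1) is an equality for the groups $A_L$ themselves when $\dim L\le 2$.

**Example 3.2.** Let $m\ge2$. Triangulate a disc using vertices $o$, $a_i$ and $b_i$, for $i\in\mathbb Z_{3m}$, and triangles
$$a_ia_{i+1}b_i,\qquad a_{i+1}b_ib_{i+1},\qquad b_ib_{i+1}o .$$
Wrap its boundary $m$ times around a circle with three edges, identifying $a_i$ with $a_{i+3}$. The result is a simplicial complex with $9m$ triangles, Euler characteristic $1$ and fundamental group $\mathbb Z_m$.

Its barycentric subdivision $L(m)$ is a 2-dimensional flag complex with $54m$ triangles. Since $\chi(L(m))=1$, we have $d(L(m))=54m-1$.

**Corollary 3.3.** *Let $L$ and $L'$ be finite connected 2-dimensional flag complexes whose fundamental groups are nontrivial finite cyclic groups of coprime orders. Put $G=G_k(L)$ and $H=G_k(L')$. Then*
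$$q(G*H)=q(G)+q(H)-2k .$$

**Proof of 3.3.** A nontrivial cyclic group has $\rho=w=1$. So 3.1C gives
$$q(G)=2d(L)+2k,\qquad q(H)=2d(L')+2k .$$
Let $\gamma$ and $\gamma'$ generate $\pi_1(L)$ and $\pi_1(L')$, and let $\Pi$ be the free product of these groups. In the quotient of $\Pi$ by the relation $\gamma=\gamma'$, the order of $\gamma$ divides two coprime integers. That quotient is therefore trivial, so $\gamma\gamma'^{-1}$ normally generates $\Pi$.

The abelianization of $\Pi$ is nontrivial, so $\rho(\Pi)=w(\Pi)=1$. Now 3.1C gives $q(G*H)=2d(L)+2d(L')+2k$. ∎

**Example 3.4.** Take $G=G_2(L(2))$ and $H=G_2(L(3))$. Then $q(G)=218$ and $q(H)=326$. A connected sum of manifolds with these groups has Euler characteristic at least $542$, whereas $q(G*H)=540$.

**Corollary 3.5.** *For every $k\geq 1$ there are torsion-free groups $G$ and $H$, with finite 3-dimensional classifying spaces, such that $q(G)=q(H)=q(G*H)=2k$.*

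**Proof of 3.5.** If $L$ is a single vertex, then $G_k(L)\cong\mathbb Z$, $d(L)=-1$ and $\pi_1(L)$ is trivial. Write $F_s$ for the free group of rank $s$, and put
$$G=G_k(L(2))*F_{107},\qquad H=G_k(L(3))*F_{161}.$$
Theorem 3.1 applies to each of $G$, $H$ and $G*H$, with $d=0$ and $\rho(\Pi)=w(\Pi)=1$. ∎

**Remark 3.6.** The deficiency of a group is at most $b_1-b_2$ over any field. So 3.1A and 3.1B determine the deficiencies of the groups in 3.3, and give
$$\operatorname{def}(G*H)=\operatorname{def}(G)+\operatorname{def}(H)+k-1.$$
This is a torsion-free counterpart of the examples in [HLM].

**Remark 3.7.** The two bounds in 3.1C need not agree for three or more factors. For $\Pi=\mathbb Z_2*\mathbb Z_3*\mathbb Z_5$ we have $\rho=1$, while $w=2$ by a theorem of Howie [Ho]. We do not know the value of $q(\Gamma)$ in that case when $k\geq2$.

## §4. Proof of Theorem 3.1

Fix a finite connected flag complex $L$ with $V$ vertices and $E$ edges, and an integer $k\ge1$. We first compute the homology of $G_k(L)$ and then construct a presentation.

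**Proposition 4.1.** *For every field $\mathbb F$,*
$$b_1(G_k(L);\mathbb F)=V,\qquad b_2(G_k(L);\mathbb F)=E+(k-1)\,b_1(L;\mathbb F).$$

**Proof of 4.1.** Put $R=\mathbb F[t]/(t^k-1)$, and let $(\widetilde C_*,\partial_L)$ be the augmented simplicial chain complex of $L$ over $\mathbb F$. Consider the $k$-fold cover of $S_L$ with fundamental group $G_k(L)$. By (2), its chain complex is $R\otimes_{\mathbb F}\widetilde C_{*-1}$, with differential $(t-1)\otimes\partial_L$.

Since $\mathbb F$ is a field, $\widetilde C_*$ is the direct sum of its homology, with zero differential, and complexes of the form $\mathbb F\xrightarrow{\,1\,}\mathbb F$. Each summand of the second kind gives a complex $R\xrightarrow{\,t-1\,}R$. The kernel and cokernel of this map are one-dimensional for every $k$. The homology summand contributes $k\,\widetilde b_{i-1}(L;\mathbb F)$ in degree $i$. Comparing with the case $k=1$, we obtain
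$$b_i(G_k(L);\mathbb F)=b_i(A_L;\mathbb F)+(k-1)\,\widetilde b_{i-1}(L;\mathbb F).$$

When $k=1$ the differential vanishes, so $b_1(A_L;\mathbb F)=V$ and $b_2(A_L;\mathbb F)=E$. Finally, $\widetilde b_0(L;\mathbb F)=0$ because $L$ is connected. ∎

Choose a base vertex $v$, a maximal tree in $L$, and a direction on each edge. For a vertex $u$, let $\sigma_u$ be the path in the tree from $v$ to $u$. For an edge $e$ from $u$ to $u'$ outside the tree, let $c_e$ be the loop $\sigma_u\,e\,\sigma_{u'}^{-1}$. These $E-V+1$ loops generate $\pi_1(L^{(1)},v)$.

Let $P$ be the quotient of $\Phi_L$ by the relations

$$c_e^{[1]}=1,\qquad c_e^{[2]}=1\qquad\text{for each edge } e \text{ outside the tree.} \tag{3}$$

**Lemma 4.2.** *For every integer $j$, the rule $c\mapsto c^{[j]}$ defines a homomorphism $\theta_j:\pi_1(L,v)\to P$. The homomorphisms $\theta_0$, $\theta_1$ and $\theta_2$ are trivial.*

**Proof of 4.2.** The rule respects concatenation and the cancellation of an edge against its reverse. So it defines a homomorphism on $\pi_1(L^{(1)},v)$. This homomorphism is trivial for $j=0$, and by (3) it is trivial for $j=1,2$.

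Let $(e,f,g)$ be the directed boundary of a triangle of $L$. Join it to $v$ by a path and apply the cases $j=1,2$. We find that $efg=1$ and $e^2f^2g^2=1$ in $P$. Hence $e^2f^2=(ef)^2$, so $e$ and $f$ commute. Since $g=(ef)^{-1}$, it follows that $e^jf^jg^j=1$ for all $j$. Each homomorphism therefore factors through $\pi_1(L,v)$. ∎

For each vertex $u$, put $s_u=\sigma_u^{[k]}$. In particular $s_v=1$. Let $\widetilde G$ be obtained from $P$ by adding a generator $T$ and the relations

$$TeT^{-1}=s_u\,e\,s_u^{-1}\qquad\text{for each edge } e \text{ of the tree, with initial vertex } u. \tag{4}$$

Thus $\widetilde G$ has $E+1$ generators and $2(E-V+1)+(V-1)$ relators. The number of relators minus the number of generators is $E-V=d(L)$. We also write $\theta_j$ for the composite of $\theta_j$ with the natural map $P\to\widetilde G$.

**Proposition 4.3.** *The group $G_k(L)$ is isomorphic to the quotient $Q$ of $\widetilde G$ by the normal closure of the images of $\theta_3,\dots,\theta_{k+1}$.*

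When $k=1$ this list of homomorphisms is empty.

**Proof of 4.3.** The group $G_k(L)$ is the semidirect product of $B_L$ with the infinite cyclic group generated by $T=v^k$. In $A_L$ we have $s_u=v^ku^{-k}$. If $e$ is an edge from $u$ to $u'$, then $u$ commutes with $e=uu'^{-1}$, so $TeT^{-1}=s_ues_u^{-1}$. By Theorem 2.3, it follows that $G_k(L)$ is the quotient of $P*\langle T\rangle$ by two families of relations:

(a) $\theta_j$ is trivial for every $j\in\mathbb Z$;

(b) $TeT^{-1}=s_ues_u^{-1}$ for every edge $e$, where $u$ is its initial vertex.

These include the defining relations of $Q$. It remains to derive (a) and (b) in $Q$, and all the following calculations take place there.

We know that $\theta_j$ is trivial for $0\le j\le k+1$. Since $\theta_k$ is trivial, every directed edge $e$ from $u$ to $u'$ satisfies
$$s_ue^k=s_{u'} .$$
Put $\psi(e)=s_ues_u^{-1}$. The last equation shows that reversing $e$ inverts $\psi(e)$. It also shows that
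$$\psi(e)^j=s_u\,e^{\,j+k}\,s_{u'}^{-1}.$$
For a loop $c=(e_1,\dots,e_s)$ based at $v$, these expressions telescope:

$$\psi(e_1)^j\cdots\psi(e_s)^j=\theta_{j+k}(c). \tag{5}$$

We first prove (b). For edges of the tree it is (4). Let $e$ lie outside the tree, and write $c_e=(e_1,\dots,e_s)$. Since $\theta_1$ is trivial,
$$(Te_1T^{-1})\cdots(Te_sT^{-1})=1 .$$
Since $\theta_{k+1}$ is trivial, (5) with $j=1$ gives
$$\psi(e_1)\cdots\psi(e_s)=1 .$$
The edge $e$ occurs exactly once in $c_e$, and all the other edges of $c_e$ lie in the tree. So the two products agree in every factor except possibly the one belonging to $e$. They must then agree in that factor too. This proves (b).

By (b) and (5), we now have
$$T\,\theta_j(c)\,T^{-1}=\theta_{j+k}(c)$$
for every loop $c$ based at $v$ and every integer $j$. Hence the triviality of $\theta_j$ depends only on $j$ modulo $k$. Since $\theta_0,\dots,\theta_{k-1}$ are trivial, (a) follows. ∎

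**Proof of 3.1.**

**A.** Positive-degree homology is additive under free products. So Proposition 4.1 gives
$$b_2(\Gamma;\mathbb F_p)-b_1(\Gamma;\mathbb F_p)=d+(k-1)\dim\big(H_1(\Pi;\mathbb Z)\otimes\mathbb F_p\big).$$
By the structure theorem for finitely generated abelian groups, the dimension on the right equals $\rho(\Pi)$ for some prime $p$.

**B.** Construct $\widetilde G_i$ from $L_i$ as above, and put $\widetilde\Gamma=\widetilde G_1*\cdots*\widetilde G_n$. In the resulting presentation of $\widetilde\Gamma$, the number of relators minus the number of generators is $d$.

For each $j$, the homomorphisms $\theta_j$ of the factors combine to give a homomorphism $\Theta_j:\Pi\to\widetilde\Gamma$. By Proposition 4.3, $\Gamma$ is the quotient of $\widetilde\Gamma$ by the normal closure of the images of $\Theta_3,\dots,\Theta_{k+1}$.

Choose normal generators $z_1,\dots,z_w$ of $\Pi$, where $w=w(\Pi)$. The image of $\Theta_j$ has the same normal closure as the elements $\Theta_j(z_1),\dots,\Theta_j(z_w)$. So adding $(k-1)w$ relators to the presentation of $\widetilde\Gamma$ gives a presentation of $\Gamma$.

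**C.** A wedge of finite covers of the complexes $S_{L_i}$ is a $K(\Gamma,1)$ of dimension at most $3$. Hence $H^4(\Gamma;\mathbb F_p)=0$. The lower bound follows from A and Proposition 2.1. The upper bound follows from B and Proposition 2.2. ∎

## §5. Connected Sum Decompositions of 4-Manifolds

To rule out all connected sum decompositions, we need to know that our free products split in essentially one way.

**Lemma 5.1.** *If $L$ is a finite connected flag complex with at least one edge, then $G_k(L)$ is not a nontrivial free product.*

**Proof of 5.1.** It suffices to show that any action of $G_k(L)$ on a tree, without inversions and with trivial edge stabilizers, has a fixed vertex. In such an action a nontrivial element fixes at most one vertex, and every subgroup isomorphic to $\mathbb Z^2$ fixes a vertex.

For an edge of $L$ with endpoints $u$ and $u'$, the subgroup $\langle u,u'\rangle\cap G_k(L)$ is isomorphic to $\mathbb Z^2$. It therefore fixes a unique vertex. If two edges of $L$ share an endpoint $u$, their subgroups both contain $u^k$, so they fix the same vertex. Since $L$ is connected, all these subgroups have a common fixed vertex.

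Together the subgroups contain $v^k$ and all the generators $uu'^{-1}$ of $B_L$. So they generate $G_k(L)$. ∎

**Theorem 5.2.** *For every $k\ge2$ there is a closed smooth spin 4-manifold $M$ whose fundamental group is a nontrivial free product of torsion-free groups, with the following properties.*

1. *If $r<k-1$, then $M\,\#\,r(S^2\times S^2)$ is not homotopy equivalent to a connected sum of two non-simply-connected closed topological manifolds.*
2. *If $r=k-1$, it is diffeomorphic to a connected sum of two non-simply-connected smooth manifolds.*

**Proof of 5.2.** Take $G$, $H$, $\gamma$ and $\gamma'$ as in Corollary 3.3 and its proof. Let $\widetilde G$ and $\widetilde H$ be the corresponding groups defined by (3) and (4). Applying Proposition 2.2 to these presentations gives spin manifolds $N$ and $N'$.

For $3\le j\le k+1$, put $x_j=\theta_j(\gamma)\in\pi_1(N)$ and $y_j=\theta_j(\gamma')\in\pi_1(N')$. Let $M$ be obtained from $N\#N'$ by spin surgery on disjoint circles $\zeta_j$ representing $x_jy_j^{-1}$. By the proofs of 3.1B and 3.3,
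$$\pi_1(M)\cong G*H,\qquad \chi(M)=q(G)+q(H)-2k .$$

For (1), suppose $M\,\#\,r(S^2\times S^2)\simeq X\#X'$, with neither summand simply connected. Both summands are orientable. By Lemma 5.1 and the uniqueness of the Grushko decomposition, their fundamental groups are isomorphic to $G$ and $H$ in some order. Hence
$$\chi(M)+2r=\chi(X)+\chi(X')-2\ \ge\ q(G)+q(H)-2 ,$$
which gives $r\ge k-1$.

For (2), choose disjoint circles $\xi_j$ in the summand $N$ that represent the $x_j$ and miss all the $\zeta_j$. They are null-homotopic in $M$. Homotopic embeddings of a union of circles in a 4-manifold are isotopic, so the $\xi_j$ bound disjoint discs in $M$. Surgery on them with suitable framings therefore produces $M\,\#\,(k-1)(S^2\times S^2)$.

Now perform the same surgeries in the other order. Surgery on the $\xi_j$ turns $N\#N'$ into $X\#N'$, where $\pi_1(X)\cong G$ by Proposition 4.3. In this manifold each $\zeta_j$ represents $y_j^{-1}$, so the circles $\zeta_j$ can be isotoped into the summand $N'$. Surgery on them gives $X\#X'$ with $\pi_1(X')\cong H$. ∎
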